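\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\CAT}{CAT}

\title{Gradient flows and a Trotter--Kato formula\\
on CAT(1)-spaces via a corrected distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ohta and P\'alfia on gradient flows of
semi-convex functions on $\CAT(1)$-spaces, and on metric spaces with commutativity and
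semi-convex squared distance. The main tool is the squared distance between two discrete
solutions, corrected by the product of their time lag and their energy gap. This quantity
telescopes even when the time steps differ. The resulting estimate gives at once the
convergence of the variational scheme, the contraction property and the Trotter--Kato
product formula. The formula comes with an error bound of order $1/2$, for any finite
number of functions, without compactness or a bound on the diameter.
\end{abstract}

\section{Introduction}

Many evolution equations are gradient flows in spaces with no linear structure. The
Fokker--Planck equation is a gradient flow in the Wasserstein space \cite{JKO}, and the
harmonic map flow into a non-positively curved target is one in a $\CAT(0)$-space of maps
\cite{Jo}, \cite{Ma}. The general theory is presented in the book \cite{AGS} of Ambrosio,
Gigli and Savar\'e.

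For a semi-convex function $\phi$ on a metric space $(X,d)$, the flow is constructed by
moving repeatedly from a point $x$ to a point of
\begin{equation}\label{eq:J}
J^{\phi}_{\tau}(x):=\mathop{\mathrm{argmin}}_{z\in X}
\left\{\phi(z)+\frac{d^2(x,z)}{2\tau}\right\},
\end{equation}
and letting the time steps $\tau$ tend to $0$. Ohta and P\'alfia \cite{OP} carried this out
under two conditions, both valid locally in $\CAT(1)$-spaces:
\begin{enumerate}[(A)]
\item a symmetry of the first variation of $d^2$, which they call \emph{commutativity};
\item the semi-convexity of $d^2$.
\end{enumerate}
They proved that the scheme converges to a unique curve, that the resulting flow satisfies
the contraction property and the evolution variational inequality, and that alternating the
steps for $\phi_1$ and $\phi_2$ produces the flow of $\phi_1+\phi_2$
\cite[Theorems~4.4, 4.7, 4.8, 5.4]{OP}. The last result is their
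\emph{Trotter--Kato product formula}. We reprove all four theorems.

The proofs in \cite{OP} compare discrete solutions three times. For the convergence,
squared distances are interpolated in two time variables, residual terms are estimated, and
a Gronwall lemma with a square root term is applied, as in \cite[Chapter~4]{AGS}. The
contraction property has its own discrete estimate. For the product formula, a limit is
extracted by compactness and identified by a third estimate. Spaces of large diameter are
then treated by patching.

We need only one comparison. If two discrete solutions are at $x_k$ at time $t_k$ and at
$y_l$ at time $s_l$, we consider the \emph{corrected squared distance}
\begin{equation}\label{eq:G}
G_{k,l}:=d^2(x_k,y_l)+2(t_k-s_l)\{\phi(x_k)-\phi(y_l)\}.
\end{equation}
When one solution makes a step, the increment of $d^2$ is controlled by the energy gap
$\phi(y_l)-\phi(x_k)$, and the increment of the correction cancels this gap exactly. It is
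therefore enough to move one index at a time, keeping $t_k$ close to $s_l$, and to add up the
errors. We obtain (Theorem~\ref{th:comp})
\[
e^{2\lambda t}d^2\big(\bar x(t),\bar y(t)\big)\le d^2(x_0,y_0)+Ch,
\]
where $\lambda$ is the convexity constant, $h$ is the largest time step, and $\bar x,\bar y$
are the piecewise constant curves through the two sequences. The initial points, the
partitions and the ways of splitting $\phi$ into a sum may all differ. The convergence
(Theorem~\ref{th:conv}), the contraction property (Theorem~\ref{th:cont}) and the product
formula (Theorem~\ref{th:TK}) are special cases. The evolution variational inequality
(Theorem~\ref{th:EVI}) is the limit of its discrete version. The only outside results we
use are textbook facts on $\CAT(1)$-spaces, stated in \S\ref{ssc:space}.

Several ideas are borrowed. The use of (A) and (B) in Lemma~\ref{lm:key} is that of
\cite[Lemma~3.1]{OP}, and the passage to distant points in the same lemma is a discrete form
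of an argument in \cite[\S4.6]{OP}. Lemma~\ref{lm:apri} is a variant of
\cite[Lemma~3.2.2]{AGS}. The product of a time lag and an energy gap occurs in Petrunin's
estimate for continuous gradient curves at different times \cite[Lemma~2.1.4]{Pe}; see also
\cite[\S3.1]{GN}. For two equal partitions, our telescoping is essentially the one in
\cite[Lemma~4.2.4]{AGS} and \cite[\S5.3]{OP}. What we add is the use of \eqref{eq:G} to
telescope across different partitions, which to our knowledge is new.

Other ways of comparing discrete solutions include the double induction of Crandall and
Liggett \cite{CL} (see \cite{Ko}, \cite{Ma}), dyadic refinement of uniform partitions
\cite{AG}, \cite{ASS}, and doubling of the time variable \cite{CHS}. Muratori and Savar\'e
\cite{MS} estimate the error when the flow is already known to exist, and Laschos \cite{La}
constructs flows under more general geometric conditions. The product formula is due to Kato
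and Masuda \cite{KM} in Hilbert spaces and to Stojkovic \cite{St} in $\CAT(0)$-spaces (see
also \cite{Ba}). The work closest to ours after \cite{OP} is that of Cl\'ement and Maas
\cite{CM}. Assuming the one-step inequality of convex functions on $\CAT(0)$-spaces, they
already dispense with compactness and obtain the order $1/2$, by the interpolation method of
\cite{AGS}.

Section~\ref{sc:prel} describes the setting and bounds the discrete solutions.
Section~\ref{sc:key} contains the two key estimates. We deduce the results on gradient flows
in Section~\ref{sc:gf} and the product formula in Section~\ref{sc:TK}.

\section{Preliminaries}\label{sc:prel}

\subsection{Commutativity and $\CAT(1)$-spaces}\label{ssc:space}

Let $(X,d)$ be a complete metric space. All geodesics $\gamma:[0,1]\lra X$ are minimal and of
constant speed. A function $f$ is \emph{$\lambda$-convex along $\gamma$} if, for all
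$s\in(0,1)$,
\[
f\big(\gamma(s)\big)\le(1-s)f\big(\gamma(0)\big)+sf\big(\gamma(1)\big)
-\frac{\lambda}{2}s(1-s)d^2\big(\gamma(0),\gamma(1)\big).
\]
The following is assumed throughout.

\begin{assumption}\label{as:X}
A geodesic $\gamma_{xy}$ from $x$ to $y$ is given whenever $d(x,y)\le1$. There is $K\in\R$
such that, for all $x,y,z$ with $\diam\{x,y,z\}\le1$,
\begin{enumerate}[(A)]
\item $\displaystyle
\lim_{s\downarrow0}\frac{d^2(\gamma_{xy}(s),z)-d^2(x,z)}{s}
=\lim_{s\downarrow0}\frac{d^2(\gamma_{xz}(s),y)-d^2(x,y)}{s}$;
\item $d^2(\cdot,z)$ is $K$-convex along $\gamma_{xy}$.
\end{enumerate}
\end{assumption}

For $f:X\lra(-\infty,\infty]$, put $D(f):=\{f<\infty\}$. We call $f$
\emph{$\lambda$-convex} if any $x,y\in D(f)$ are joined by a geodesic along which $f$ is
$\lambda$-convex, and $\gamma_{xy}$ is such a geodesic when $d(x,y)\le1$.

This covers both cases of \cite[\S4]{OP}. In their Case~II, conditions (A), (B) and the
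$\lambda$-convexity are assumed globally along one family of geodesics. In their Case~I,
$X$ is a complete $\CAT(1)$-space. Points at distance less than $\pi$ are then joined by a
unique geodesic, and the first variation formula says that both sides of (A) equal
$-2d(x,y)d(x,z)\cos\angle_x(\gamma_{xy},\gamma_{xz})$, read as $0$ if $x\in\{y,z\}$
(see \cite[Proposition~II.1.4, Corollary~II.3.6]{BH}). On the unit sphere, a closed ball of
radius $1$ is convex, and on it the squared distance from the center has Hessian at least
$2\cot1>1$. By triangle comparison, in a $\CAT(1)$-space,
\begin{equation}\label{eq:CAT}
d^2(\cdot,z)\ \text{is $1$-convex along every geodesic with endpoints in}\ \bar B(z,1).
\end{equation}
So (B) holds with $K=1$.

\subsection{Discrete solutions}\label{ssc:disc}

Fix $\lambda\in\R$, a function $\phi:X\lra(-\infty,\infty]$ and a point $o\in D(\phi)$.
A \emph{splitting} is a decomposition
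\[
\phi=\phi_1+\cdots+\phi_m,\qquad\lambda=\lambda_1+\cdots+\lambda_m,
\]
where each $\phi_i:X\lra(-\infty,\infty]$ is lower semi-continuous and $\lambda_i$-convex.
The usual variational scheme corresponds to $m=1$.

Let $\bm\tau=\{0=t_0<t_1<\cdots\}$ be a partition with $t_k\to\infty$. Put
$\tau_k:=t_k-t_{k-1}$, $|\bm\tau|:=\sup_k\tau_k$ and $k(t):=\min\{k\mid t_k\ge t\}$.
Given $T>0$, let $N:=k(T)$. A \emph{discrete solution} on $[0,T]$ from $x_0$ consists of
points of $D(\phi)$ satisfying
\[
x_k^0=x_{k-1},\qquad x_k^i\in J^{\phi_i}_{\tau_k}(x_k^{i-1})\quad(1\le i\le m),
\qquad x_k=x_k^m
\]
for $1\le k\le N$. We set $\bar x(t):=x_{k(t)}$ for $t\in[0,t_N]$, and
\[
\Delta:=\sum_{k=1}^N\sum_{i,j=1}^m\big(\phi_j(x_k^i)-\phi_j(x_k^{i-1})\big)^+,\qquad
\ve_k:=\tau_k+\sum_{i,j=1}^m\big|\phi_j(x_k^i)-\phi_j(x_k^{i-1})\big|.
\]
Comparing the minimizer $x_k^i$ with $x_k^{i-1}$ gives
\begin{equation}\label{eq:move}
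d^2(x_k^{i-1},x_k^i)\le2\tau_k\{\phi_i(x_k^{i-1})-\phi_i(x_k^i)\}
\le2\tau_k(\ve_k-\tau_k)\le\ve_k^2.
\end{equation}
In particular, the terms with $i=j$ in $\Delta$ vanish, and $\Delta=0$ if $m=1$.

Fix $Q>0$. We call a discrete solution \emph{admissible} if
\[
d(o,x_0)\le Q,\qquad\phi(x_0)\le Q,\qquad\Delta\le Q,\qquad|\bm\tau|\le h_0,
\]
where $h_0\in(0,1]$ is a small constant to be chosen in the proofs below. The constant
$h_0$, the constants $C$ (which may change from line to line) and those implied in
$O(\cdot)$ depend only on $K,o,T,Q$ and the splittings involved.

\begin{lemma}[A priori bounds]\label{lm:apri}
Every admissible discrete solution satisfies
\[
d(o,x_k^i)\le C,\qquad|\phi_j(x_k^i)|\le C,\qquad\sum_{k=1}^N\ve_k\le C.
\]
\end{lemma}

\begin{proof}
By lower semi-continuity, $\phi_j\ge\phi_j(o)-1$ on some ball $\bar B(o,\rho)$. If
$z\in D(\phi_j)$ and $r:=d(o,z)>\rho$, the convexity inequality from $o$ to $z$ at $s=\rho/r$
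gives $\phi_j(z)\ge\phi_j(o)-r/\rho-|\lambda_j|r^2/2$. Hence there is $A>0$ with
\begin{equation}\label{eq:low}
\phi,\phi_1,\ldots,\phi_m\ge-A\{1+d^2(o,\cdot)\}.
\end{equation}
List the points as $z_0=x_0,z_1,\ldots,z_{mN}$ in the order of construction. Let
$r_n:=d(o,z_n)$, let $\Delta_n\ge0$ be the part of $\Delta$ coming from the moves after $z_n$,
and put
\[
u_n:=\phi(z_n)+\Delta_n+A+2Ar_n^2\ge Ar_n^2.
\]
If the move from $z_{n-1}$ to $z_n$ has length $a$ and time step $\tau$, then
\eqref{eq:move} and $r_n^2-r_{n-1}^2\le2r_na$ give
\[
u_n-u_{n-1}\le-\frac{a^2}{2\tau}+4Ar_na\le8A^2\tau r_n^2\le8A\tau u_n.
\]
For $h_0\le1/(16A)$ this implies $u_n\le e^{16A\tau}u_{n-1}$, so that
$Ar_n^2\le e^{16Am(T+1)}u_0\le C$. Now $\phi_j(z_n)\ge-C$ for all $j$ by \eqref{eq:low}.
Together with $\phi(x_0)\le Q$, this yields $\phi_j(z_n)\le\phi_j(x_0)+\Delta\le C$.
Finally, the identity $|b|=2b^+-b$ shows that
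$\sum_k\ve_k=t_N+2\Delta+\phi(x_0)-\phi(x_N)\le C$.
\end{proof}

In Case~II of \cite{OP} the existence of minimizers is a hypothesis. In Case~I it is
automatic.

\begin{lemma}[Solvability]\label{lm:exist}
Let $X$ be a $\CAT(1)$-space and $m=1$. Then a discrete solution on $[0,T]$ from
$x_0\in D(\phi)$ exists whenever $|\bm\tau|$ is small enough.
\end{lemma}

\begin{proof}
The bounds of Lemma~\ref{lm:apri} apply to the points already constructed. So it suffices
to show $J_\tau^\phi(x)\ne\emptyset$ for small $\tau$, uniformly in $x$ with $d(o,x)\le C$
and $\phi(x)\le C$. By \eqref{eq:low}, for small $\tau$ the function
$\Phi:=\phi+d^2(x,\cdot)/(2\tau)$ is bounded below and exceeds $\Phi(x)$ outside
$\bar B(x,1)$. Put $\kappa:=\lambda+1/(2\tau)$, which is positive for small $\tau$. For
$y,y'\in\bar B(x,1)$, evaluating $\Phi$ at their midpoint and using \eqref{eq:CAT} gives
\[
\frac{\kappa}{8}d^2(y,y')\le\frac{\Phi(y)+\Phi(y')}{2}-\inf\Phi.
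\]
Thus a minimizing sequence is Cauchy, and its limit is a minimizer.
\end{proof}

\section{Key estimates}\label{sc:key}

Write
\[
E(x,w):=2\{\phi(w)-\phi(x)\}-\lambda d^2(x,w),
\]
and define $E_i$ in the same way from $\phi_i$ and $\lambda_i$, so that $E=\sum_iE_i$.

\begin{lemma}[Discrete evolution variational inequality]\label{lm:key}
For every admissible discrete solution, $w\in D(\phi)$ and $1\le k\le N$, we have
\begin{equation}\label{eq:key}
d^2(x_k,w)-d^2(x_{k-1},w)\le\tau_kE(x_k,w)+C\{1+d(o,w)\}\tau_k\ve_k.
\end{equation}
\end{lemma}

\begin{proof}
Put $R:=1+\max_id(x_k^i,w)\le C\{1+d(o,w)\}$ and $\theta:=1/(2R)$. Consider one move, from
$x:=x_k^{i-1}$ to $z:=x_k^i$. We have $d^2(x,z)\le2\tau_k\ve_k\le Ch_0$ by \eqref{eq:move} and
Lemma~\ref{lm:apri}, so $d(x,z)\le1/2$ if $h_0$ is small. Let $\gamma$ be a geodesic from
$x$ to $w$ along which $\phi_i$ is $\lambda_i$-convex, and let $v:=\gamma(\theta)$. Then
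$v\in D(\phi_i)$ and $\diam\{x,z,v\}\le1$.

We first treat the nearby point $v$. The minimality of $z$ and the convexity of $\phi_i$ give
\begin{align*}
d^2\big(\gamma_{zv}(s),x\big)-d^2(z,x)
&\ge2\tau_k\big\{\phi_i(z)-\phi_i\big(\gamma_{zv}(s)\big)\big\}\\
&\ge s\tau_k\big\{2\phi_i(z)-2\phi_i(v)+\lambda_i(1-s)d^2(z,v)\big\}.
\end{align*}
Divide by $s$ and let $s\downarrow0$. By (A) and then (B),
\[
-\tau_kE_i(z,v)\le\lim_{s\downarrow0}\frac{d^2(\gamma_{zx}(s),v)-d^2(z,v)}{s}
\le d^2(x,v)-d^2(z,v)-\frac K2d^2(x,z).
\]
By \eqref{eq:move}, we have $E_i(z,v)\le E_i(x,v)+C\ve_k$ and $d^2(x,z)\le2\tau_k\ve_k$. Hence
\begin{equation}\label{eq:near}
d^2(z,v)-d^2(x,v)\le\tau_kE_i(x,v)+C\tau_k\ve_k.
\end{equation}

Next we pass from $v$ to $w$. Recall that $d(x,v)=\theta d(x,w)$ and
$d(v,w)=(1-\theta)d(x,w)$. The convexity of $\phi_i$ along $\gamma$ gives
$E_i(x,v)\le\theta E_i(x,w)$. The triangle and Cauchy--Schwarz inequalities give
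\[
d^2(z,w)\le\frac{d^2(z,v)}{\theta}+\frac{d^2(v,w)}{1-\theta}
=d^2(x,w)+\frac{d^2(z,v)-d^2(x,v)}{\theta}.
\]
Therefore \eqref{eq:near} implies
\[
d^2(z,w)-d^2(x,w)\le\tau_kE_i(x,w)+CR\tau_k\ve_k.
\]
Finally, $|\phi_i(x)-\phi_i(x_k)|\le\ve_k$ and $d(x,x_k)\le m\ve_k$, so
$E_i(x,w)\le E_i(x_k,w)+CR\ve_k$. Summing over $i$ proves \eqref{eq:key}.
\end{proof}

\begin{theorem}[Comparison of discrete solutions]\label{th:comp}
Let $\{x_k\}$ and $\{y_l\}$ be admissible discrete solutions for partitions
$\bm\tau=\{t_k\}$ and $\bm\sigma=\{s_l\}$, and for two possibly different splittings of
$\phi$ and $\lambda$. Put $h:=\max\{|\bm\tau|,|\bm\sigma|\}$. Then, for all $t\in[0,T]$,
\[
e^{2\lambda t}d^2\big(\bar x(t),\bar y(t)\big)\le d^2(x_0,y_0)+Ch.
\]
\end{theorem}

\begin{proof}
Define $\ve'_l$ and $l(t)$ for $\{y_l\}$ as $\ve_k$ and $k(t)$ were defined for $\{x_k\}$.
Let $G_{k,l}$ be as in \eqref{eq:G}, and put $F_{k,l}:=e^{\lambda(t_k+s_l)}G_{k,l}$. Call a
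pair $(k,l)$ \emph{close} if $|t_k-s_l|\le h$. For close pairs, Lemma~\ref{lm:apri} gives
\begin{equation}\label{eq:Gd}
G_{k,l}=d^2(x_k,y_l)+O(h)=O(1).
\end{equation}

Let $(k,l)\ne(0,0)$ be close and suppose $t_k\ge s_l$. Then $k\ge1$, and $(k-1,l)$ is close
too. By \eqref{eq:key} with $w=y_l$,
\begin{align*}
G_{k,l}-G_{k-1,l}
&=d^2(x_k,y_l)-d^2(x_{k-1},y_l)+2\tau_k\{\phi(x_k)-\phi(y_l)\}\\
&\quad+2(t_{k-1}-s_l)\{\phi(x_k)-\phi(x_{k-1})\}\\
&\le-\lambda\tau_kd^2(x_k,y_l)+Ch\ve_k.
\end{align*}
By \eqref{eq:Gd}, we also have
$(e^{\lambda\tau_k}-1)G_{k,l}=\lambda\tau_kd^2(x_k,y_l)+O(h\tau_k)$. Add these two relations,
use $\tau_k\le\ve_k$, and multiply by $e^{\lambda(t_{k-1}+s_l)}$. The result is
\[
F_{k,l}\le F_{k-1,l}+Ch\ve_k.
\]
If instead $t_k<s_l$, then by symmetry $(k,l-1)$ is close and
$F_{k,l}\le F_{k,l-1}+Ch\ve'_l$.

Start from $(k(t),l(t))$, which is close because both of its times lie in $[t,t+h]$. Lower
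the index with the later time, and repeat until $(0,0)$ is reached. Each $\ve_k$ and each
$\ve'_l$ occurs at most once, so
\[
F_{k(t),l(t)}\le F_{0,0}+Ch\bigg(\sum_k\ve_k+\sum_l\ve'_l\bigg)\le d^2(x_0,y_0)+Ch.
\]
By \eqref{eq:Gd}, the left-hand side is $e^{2\lambda t}d^2(\bar x(t),\bar y(t))+O(h)$.
\end{proof}

\section{Applications to gradient flows}\label{sc:gf}

In this section $m=1$, and we make the following assumption.

\begin{assumption}\label{as:phi}
The function $\phi$ is lower semi-continuous and $\lambda$-convex. Either $X$ is a
$\CAT(1)$-space, or there is $\tau_*>0$ such that $J^\phi_\tau(x)\ne\emptyset$ for all
$x\in X$ and $\tau\in(0,\tau_*)$.
\end{assumption}

Discrete solutions from any $x_0\in D(\phi)$ then exist on $[0,T]$ for all fine partitions
(see Lemma~\ref{lm:exist}). As $\Delta=0$, they are admissible once
$Q\ge\max\{d(o,x_0),\phi(x_0)\}$ and $|\bm\tau|\le h_0$.

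\subsection{Convergence and contraction}

\begin{theorem}[Convergence of discrete solutions]\label{th:conv}
For each $x_0\in D(\phi)$ there is a unique curve $\xi:[0,\infty)\lra D(\phi)$ such that,
for every $T>0$, all discrete solutions from $x_0$ with $|\bm\tau|\le h_0$ satisfy
\[
\sup_{t\in[0,T]}d\big(\bar x(t),\xi(t)\big)\le C\sqrt{|\bm\tau|}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:comp} with $y_0=x_0$, the curves $\bar x$ are uniformly Cauchy on $[0,T]$
as $|\bm\tau|\to0$. Let $\xi$ be their limit. Letting $|\bm\sigma|\to0$ in the same theorem
gives the estimate, and $\phi(\xi(t))\le\phi(x_0)$ by lower semi-continuity.
\end{proof}

As in \cite{OP}, we call $\xi$ the \emph{gradient curve} of $\phi$ from $x_0$ and write
$\cG(t,x_0):=\xi(t)$.

\begin{theorem}[Contraction property]\label{th:cont}
For $x_0,y_0\in D(\phi)$ and $s,t\ge0$, we have
\[
d\big(\cG(t,x_0),\cG(t,y_0)\big)\le e^{-\lambda t}d(x_0,y_0),\qquad
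\cG\big(t,\cG(s,x_0)\big)=\cG(s+t,x_0).
\]
\end{theorem}

\begin{proof}
The inequality is the limit of Theorem~\ref{th:comp} as $h\to0$. For the identity, use
partitions containing $s$. The part of a discrete solution after time $s$ is a discrete
solution from $\bar x(s)$, admissible for a larger $Q$ by Lemma~\ref{lm:apri}. Compare it
with a discrete solution from $\cG(s,x_0)$ and let $h\to0$.
\end{proof}

\subsection{Evolution variational inequality}

\begin{theorem}[Evolution variational inequality]\label{th:EVI}
The curve $\xi=\cG(\cdot,x_0)$ is continuous. For all $w\in D(\phi)$ and $t\ge0$,
\begin{equation}\label{eq:EVI}
\limsup_{r\downarrow0}\frac{d^2(\xi(t+r),w)-d^2(\xi(t),w)}{2r}
+\frac\lambda2d^2\big(\xi(t),w\big)+\phi\big(\xi(t)\big)\le\phi(w).
\end{equation}
For almost all $t$, the upper limit is the derivative of $d^2(\xi(t),w)/2$.
\end{theorem}

\begin{proof}
Let $0\le s<t\le T$. By Lemma~\ref{lm:apri}, the function $E(\bar x(\cdot),w)$ is bounded
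uniformly in $\bm\tau$. Summing \eqref{eq:key} over $k(s)<k\le k(t)$ therefore gives
\[
d^2\big(\bar x(t),w\big)-d^2\big(\bar x(s),w\big)
\le\int_s^tE\big(\bar x(r),w\big)\,dr+C_w|\bm\tau|,
\]
where $C_w$ may also depend on $w$. Since $E(\cdot,w)$ is upper semi-continuous, Fatou's
lemma yields
\begin{equation}\label{eq:int}
d^2\big(\xi(t),w\big)-d^2\big(\xi(s),w\big)\le\int_s^tE\big(\xi(r),w\big)\,dr.
\end{equation}
Both $\xi$ and $\phi\circ\xi$ are bounded on $[0,T]$. The choice $w=\xi(s)$ thus gives
$d^2(\xi(s),\xi(t))\le C(t-s)$, and $\xi$ is continuous. Then $E(\xi(\cdot),w)$ is upper
semi-continuous, and \eqref{eq:EVI} follows by dividing \eqref{eq:int} by $2(t-s)$ and
letting $t\downarrow s$. By \eqref{eq:int}, $d^2(\xi(\cdot),w)$ is the sum of a
non-increasing function and a locally Lipschitz one, so it is differentiable almost
everywhere.
\end{proof}

\section{A Trotter--Kato product formula}\label{sc:TK}

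\begin{theorem}[Product formula with an error bound]\label{th:TK}
Let $\phi$ satisfy Assumption~\ref{as:phi}, and fix a splitting
$\phi=\phi_1+\cdots+\phi_m$, a point $z_0\in D(\phi)$ and $T,Q>0$. There are $h_0,C>0$ such
that every discrete solution $\{z_k\}$ of this splitting from $z_0$, with $\Delta\le Q$ and
$|\bm\tau|\le h_0$, satisfies
\[
\sup_{t\in[0,T]}d\big(\bar z(t),\cG(t,z_0)\big)\le C\sqrt{|\bm\tau|}.
\]
\end{theorem}

\begin{proof}
Enlarge $Q$ so that $\{z_k\}$ is admissible. Apply Theorem~\ref{th:comp} to $\{z_k\}$ and
a discrete solution from $z_0$ for the trivial splitting ($m=1$), and let the mesh of the
latter tend to $0$.
\end{proof}

We now recover \cite[Theorem~5.4]{OP} in its original form.

\begin{corollary}[Ohta--P\'alfia]\label{cr:TK}
Let $X$ be in Case~I or Case~II, with $\diam X<\infty$. For $i=1,2$, let $\phi_i$ be lower
semi-continuous and $\lambda_i$-convex, with relatively compact sub-level sets. Put
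$\phi:=\phi_1+\phi_2$ and let $z_0\in D(\phi)$. Choose
$\hat z_k\in J^{\phi_1}_{\tau_k}(z_{k-1})$ and $z_k\in J^{\phi_2}_{\tau_k}(\hat z_k)$
recursively, and set
\[
\delta_k:=\max\{0,\ \phi_2(\hat z_k)-\phi_2(z_{k-1}),\ \phi_1(z_k)-\phi_1(\hat z_k)\}.
\]
Suppose that, for all $\eta,T>0$, the sums $\sum_{t_k\le T}\delta_k$ are bounded uniformly
over all partitions with $|\bm\tau|<\eta$ and all choices of $\hat z_k,z_k$. Then $\bar z$
converges to $\cG(\cdot,z_0)$ as $|\bm\tau|\to0$, uniformly on bounded intervals.
\end{corollary}

\begin{proof}
The sub-level sets of $\phi_1$ and $\phi_2$ are compact, so both functions are bounded
below and the sub-level sets of $\phi$ are compact too. Hence the sets \eqref{eq:J} are
nonempty for all three functions. The sum $\phi$ is $(\lambda_1+\lambda_2)$-convex in
Case~II, and in Case~I when $\diam X<\pi$; the remaining case is treated in
Remark~\ref{rm:pi}. Since the $\delta_k$ are finite, all $\hat z_k,z_k$ lie in $D(\phi)$. For
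$|\bm\tau|<1$, the quantity $\Delta\le2\sum_{t_k\le T+1}\delta_k$ is uniformly bounded.
Theorem~\ref{th:TK} applies.
\end{proof}

\begin{remark}\label{rm:pi}
In a $\CAT(1)$-space with $\diam X\ge\pi$, the functions $\phi_1$ and $\phi_2$ might be
convex along different geodesics between two distant points. Then $\phi$ is known to be
$(\lambda_1+\lambda_2)$-convex only between points at distance less than $\pi$. This does not
affect the conclusion. For the trivial splitting, Lemmas~\ref{lm:apri} and \ref{lm:exist} use
only this local convexity and \eqref{eq:low}, which $\phi$ inherits from its summands, and
\eqref{eq:key} still holds when $d(x_{k-1},w)\le1$. Nothing more is needed in
Theorem~\ref{th:comp} when $x_0=y_0$. Indeed, running through the chain of close pairs from
$(0,0)$, we find inductively that $d^2(x_k,y_l)\le Ch$, and $Ch\le1$ for small $h$. So the
limit $\cG(\cdot,z_0)$ of the scheme for $\phi$ exists, and Theorem~\ref{th:TK} holds for it.
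\end{remark}

\end{document}
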